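\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{example}{{\sc Example}}

\newcommand{\vlb}{\underline{v}}
\newcommand{\vub}{\overline{v}}
\newcommand{\MH}{\mathcal{M}^{\mathrm H}}
\newcommand{\MI}{\mathcal{M}^{\mathrm I}}
\newcommand{\SH}{D^{\mathrm H}}
\newcommand{\SI}{D^{\mathrm I}}
\newcommand{\CH}{\overline{D}^{\mathrm H}}
\newcommand{\CI}{\overline{D}^{\mathrm I}}
\newcommand{\fH}{f^{\mathrm H}}
\newcommand{\fI}{f^{\mathrm I}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\Rev}{\textsc{Rev}}

\begin{document}

\title{\textbf{\large Shuffling and Sorting Multidimensional Mechanisms:\\
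a short proof that selling identical objects is equivalent to selling heterogeneous objects}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bikhchandani and Mishra that selling heterogeneous objects to a buyer with additive, exchangeable values is the same problem as selling identical objects to a buyer with decreasing marginal values. A mechanism is carried in one direction by shuffling the buyer's report and in the other by sorting it. Both operations are explicit at every type, so no limiting argument is needed, and one identity gives all the claims about revenue. The equality of optimal revenues extends to priors with atoms and ties.
\end{abstract}

\section{Introduction}

We compare two problems of a monopolist who has $n$ indivisible objects and faces one privately informed buyer. In the first, the objects are heterogeneous and the buyer's values are additive. In the second, the objects are identical and the buyer's marginal values are decreasing. In both, the seller looks for the incentive compatible (IC) and individually rational (IR) mechanism with the highest expected revenue.

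\citet[Theorem 2]{BM24}, henceforth BM, show that the two problems are equivalent. IC and IR mechanisms for identical objects correspond to symmetric, IC, and IR mechanisms for heterogeneous objects. Under an exchangeable prior the correspondence preserves revenue, and the optimal revenues are equal.

BM reach the theorem through four auxiliary results. They set aside types with tied values, and later restore them by passing to accumulation points (their Lemma~1). They characterize incentive compatibility of symmetric mechanisms with the help of the rearrangement inequality (Theorem~1), and deduce that symmetric extensions are IC (Lemma~2). Finally, they show that an optimal mechanism may be taken symmetric (Proposition~1).

We prove the theorem directly from two operations.
\begin{itemize}
\item {\sl Shuffling.} To sell identical objects, assign the reported marginal values to $n$ heterogeneous objects at random, run a heterogeneous-objects mechanism, and use the resulting average allocation probabilities and payment.
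\item {\sl Sorting.} To sell heterogeneous objects, give the sorted report to an identical-objects mechanism. If it sells $k$ units, deliver the $k$ objects with the highest reported values.
\end{itemize}
The main saving comes from shuffling first, and doing so at every type. This single step makes the allocation feasible for identical objects, takes care of ties, and disposes of asymmetric mechanisms. For sorting, we need only the fact that no $k$ objects are worth more than the best $k$. The proof uses no limits and no outside results, and occupies about a page. BM's Theorem~1 and the symmetrization in their Proposition~1 come out as corollaries.

The individual devices are not new. Averaging over permutations is used by BM for their Proposition~1, where they credit \citet{MR84} and \citet{Pa11}, and it is developed in general by \citet{DW12}. The fact that a symmetric IC mechanism favors higher-valued objects is ``strong monotonicity'' in \citet{DW12}, who use it to reduce incentive constraints to sorted types, and ``rank preserving'' in BM, whose transposition argument we follow. At types without ties, sorting is BM's symmetric extension. Letting the buyer pay for a quantity and take her favorite objects is the bundle-size pricing of \citet{HC05}. It appears together with BM's theorem in \citet{Ch26} and \citet[Corollary 4]{BC26}, both of which apply the theorem. We use the same idea with a random quantity, which amounts to the summation by parts in the proof of BM's Proposition~2. Our contribution is an arrangement of these devices that makes the rest of the original argument unnecessary.

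Section~\ref{se:het} describes the heterogeneous-objects model and shuffling. Section~\ref{se:eq} describes the identical-objects model and sorting, and states the equivalence. Section~\ref{se:apps} records two consequences, and Section~\ref{se:disc} concludes. The proofs are collected in the appendix.

\section{The model with heterogeneous objects}\label{se:het}

In model $\MH$ the buyer's type is a vector $v$ in
\[
\CH:=[\vlb,\vub]^n,\qquad 0\le\vlb<\vub<\infty,
\]
and a bundle $S$ is worth $\sum_{i\in S}v_i$ to her. Types are drawn from a density $\fH$. A type is {\bf strict} if its coordinates are distinct, and $\SH$ is the set of strict types.

A {\bf mechanism} $(q,t)$ assigns to each report $w\in\CH$ a vector $q(w)\in[0,1]^n$ of allocation probabilities and a payment $t(w)\in\mathbb R$. Type $v$ obtains the payoff $v\cdot q(w)-t(w)$ by reporting $w$. The mechanism is {\bf IC} if, for every $v$, this payoff is maximized at $w=v$. It is {\bf IR} if the payoff at $w=v$ is always nonnegative. Payments are measurable, and the expected revenue is $\Rev(q,t;\fH):=\int t(v)\fH(v)\,dv$.\footnote{IC and IR make payments bounded, so the integral is finite. BM also normalize the payoff of the type $(\vlb,\ldots,\vlb)$ to zero. Neither of our operations changes that payoff, so the results hold with or without the normalization.} A mechanism is {\bf optimal} if it maximizes expected revenue among IC and IR mechanisms.

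\subsection{Symmetry and Shuffling}\label{se:shuffle}

Let $\Sigma$ be the group of the $n!$ linear maps that permute the coordinates of $\mathbb R^n$. Note that $v\cdot\sigma^{-1}x=(\sigma v)\cdot x$ for $\sigma\in\Sigma$. The density $\fH$ is {\bf exchangeable} if $\fH(\sigma v)=\fH(v)$ for all $v\in\SH$ and $\sigma\in\Sigma$.

\begin{defn}
A mechanism $(q,t)$ is {\bf symmetric at} $v$ if
\[
q(\sigma v)=\sigma q(v)\quad\text{and}\quad t(\sigma v)=t(v)\qquad\forall\sigma\in\Sigma.
\]
It is {\bf symmetric} if it is symmetric at every strict type. It is {\bf rank preserving} if, at every strict type $v$, $v_i>v_j$ implies $q_i(v)\ge q_j(v)$.
\end{defn}

These are BM's definitions, and they ask nothing of types with ties. The first of our two operations applies to any mechanism, symmetric or not.

\begin{defn}
The {\bf shuffle} of $(q,t)$ is the mechanism
\[
\hat q(v):=\frac1{n!}\sum_{\sigma\in\Sigma}\sigma^{-1}q(\sigma v),\qquad
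\hat t(v):=\frac1{n!}\sum_{\sigma\in\Sigma}t(\sigma v)\qquad\forall v\in\CH.
\]
\end{defn}

If $(q,t)$ is symmetric and $v$ is strict, then every term of the first sum is $q(v)$ and every term of the second is $t(v)$. Hence a symmetric mechanism agrees with its shuffle on $\SH$.

\begin{lemma}\label{le:shuffle}
The shuffle of an IC and IR mechanism is IC, IR, and symmetric at every type. Moreover, for all $v\in\CH$ and all $i,j$,
\begin{align}\label{eq:order}
v_i\ge v_j\quad\Longrightarrow\quad \hat q_i(v)\ge\hat q_j(v).
\end{align}
\end{lemma}

The weak inequality on the left of (\ref{eq:order}) is what allows us to keep types with ties. Without shuffling, it can fail even for a symmetric mechanism.

\begin{example}\label{ex:tie}
{\em Let $n=2$. The buyer pays $\vlb$ and receives the object she values more, with ties going to object~2. This mechanism is symmetric, IC, and IR, but it allocates $(0,1)$ when $v_1=v_2$. Its shuffle allocates $(\frac12,\frac12)$ at these types and is unchanged elsewhere.\hfill$\blacksquare$}
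\end{example}

\section{The Equivalence of the Two Models}\label{se:eq}

In model $\MI$ the objects are identical, and $k$ units are worth $v_1+\cdots+v_k$ to the buyer. Her type is drawn from a density $\fI$ on
\[
\CI:=\{v\in\CH: v_1\ge v_2\ge\cdots\ge v_n\}.
\]
Let $\SI$ be the set of strict types in $\CI$. A mechanism $(q,t)$ is now defined on $\CI$, and $q_i(v)$ is the probability of selling at least $i$ units. It must therefore satisfy the feasibility condition
\begin{align}\label{eq:feas}
1\ge q_1(v)\ge q_2(v)\ge\cdots\ge q_n(v)\ge0\qquad\forall v\in\CI.
\end{align}
Payoffs, IC, IR, revenue, and optimality are defined as before, with $\CI$ and $\fI$ in place of $\CH$ and $\fH$.

Given $v\in\CH$, rank the objects from the highest value to the lowest, breaking ties in favor of the smaller index. Let $v\dn\in\CI$ list the values in this order.

\begin{defn}
The {\bf sorted extension} of a mechanism $(q,t)$ in $\MI$ is the mechanism $(q^s,t^s)$ in $\MH$ that, on report $v$, allocates the object ranked $i$th with probability $q_i(v\dn)$ and charges $t(v\dn)$.
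\end{defn}

\begin{lemma}\label{le:sort}
The sorted extension of an IC and IR mechanism $(q,t)$ in $\MI$ is symmetric, IC, and IR, and it agrees with $(q,t)$ on $\CI$.
\end{lemma}

The two lemmas give BM's theorem.

\begin{theorem}[Bikhchandani and Mishra]\label{th:main}
\mbox{}
\begin{itemize}
\item[(i)] Every IC and IR mechanism in $\MI$ has an extension to $\MH$ that is symmetric, IC, and IR.
\item[(ii)] Every symmetric, IC, and IR mechanism in $\MH$, when restricted to $\SI$, defines an IC and IR mechanism in $\MI$. That is, it agrees on $\SI$ with a feasible, IC, and IR mechanism on $\CI$.
\item[(iii)] Suppose that $\fH$ is exchangeable and that $\fI=n!\,\fH$ on $\CI$. Then
\begin{itemize}
\item[(a)] the extension in (i) preserves expected revenue, and
\item[(b)] the restriction in (ii) preserves expected revenue.
\end{itemize}
Moreover, IC and IR mechanisms attain the same set of expected revenues in the two models. In particular, optimal mechanisms in $\MI$ and in $\MH$ earn the same expected revenue.
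\end{itemize}
\end{theorem}

\section{Applications}\label{se:apps}

We first recover BM's two structural results on symmetric mechanisms. They are steps in the original proof, but here they are by-products.

\begin{cor}\label{co:rank}
\mbox{}
\begin{itemize}
\item[(a)] A symmetric mechanism is IC on $\SH$ if and only if it is rank preserving and IC on $\SI$.
\item[(b)] If $\fH$ is exchangeable, then the shuffle of an optimal mechanism in $\MH$ is optimal, symmetric, and rank preserving.
\end{itemize}
\end{cor}

Second, Lemmas~\ref{le:shuffle} and~\ref{le:sort} hold at every type, so ties need not have probability zero. Call a random vector $V$ exchangeable if $\sigma V$ has the same distribution as $V$ for all $\sigma\in\Sigma$, and take payments to be Borel measurable.

\begin{cor}\label{co:atoms}
Let $V$ be any exchangeable random vector in $\CH$. IC and IR mechanisms attain the same set of expected revenues from a buyer of heterogeneous objects with type $V$ as from a buyer of identical objects with type $V\dn$.
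\end{cor}

This covers, for instance, i.i.d.\ values with finite support.

\section{Discussion}\label{se:disc}

BM do not require symmetry at types with ties, because doing so would exclude mechanisms such as the one in Example~\ref{ex:tie}. Theorem~\ref{th:main} keeps their weaker hypothesis. Symmetry at ties is a conclusion of Lemma~\ref{le:shuffle}, and it is what delivers feasibility on the boundary of $\CI$.

Because the proof matches every attainable revenue, it does not need to start from an optimal mechanism. It shows that one model has an optimum exactly when the other does. Existence itself is a separate question, for which see \citet{HN26}.

\appendix

\section{Proofs}

\subsection{Proof of Section~\ref{se:shuffle}}

\noindent{\sc Proof of Lemma~\ref{le:shuffle}:}
In the shuffle, type $v$ obtains from report $w$ the payoff
\[
v\cdot\hat q(w)-\hat t(w)=\frac1{n!}\sum_{\sigma\in\Sigma}\big[(\sigma v)\cdot q(\sigma w)-t(\sigma w)\big].
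\]
At $w=v$ each term is maximal and nonnegative, since $(q,t)$ is IC and IR. So the shuffle is IC and IR.

For $\tau\in\Sigma$, the product $\sigma\tau$ runs over $\Sigma$ as $\sigma$ does. Hence, at every type $v$, we have $\hat t(\tau v)=\hat t(v)$ and
\[
\hat q(\tau v)=\frac1{n!}\sum_{\sigma\in\Sigma}\tau(\sigma\tau)^{-1}q(\sigma\tau v)=\tau\hat q(v).
\]
Now let $\tau$ exchange coordinates $i$ and $j$. If $v_i=v_j$, then $\tau v=v$, so $\hat q(v)=\tau\hat q(v)$ and $\hat q_i(v)=\hat q_j(v)$. If $v_i>v_j$, then type $v$ could report $\tau v$ and obtain $\tau\hat q(v)$ for the same payment, so IC gives
\begin{align}\label{eq:swap}
0\le v\cdot\big(\hat q(v)-\tau\hat q(v)\big)=(v_i-v_j)\big(\hat q_i(v)-\hat q_j(v)\big).
\end{align}
In both cases $\hat q_i(v)\ge\hat q_j(v)$.\hfill$\blacksquare$

\subsection{Proofs of Section~\ref{se:eq}}

\noindent{\sc Proof of Lemma~\ref{le:sort}:}
On $\CI$ object $i$ has rank $i$, so $(q^s,t^s)$ agrees with $(q,t)$. Permuting a strict type $v$ permutes the ranks in the same way and leaves $v\dn$ unchanged, so $(q^s,t^s)$ is symmetric.

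Fix a type $v$ and a report $w$. By (\ref{eq:feas}), there is a random quantity $K\in\{0,\ldots,n\}$ with $\Pr[K\ge i]=q_i(w\dn)$ for $i=1,\ldots,n$. Delivering the $K$ objects that $w$ ranks highest yields the allocation probabilities $q^s(w)$. To type $v$ these objects are worth at most $v\dn_1+\cdots+v\dn_K$, with equality if $w=v$. Taking expectations gives $v\cdot q^s(w)\le v\dn\cdot q(w\dn)$, again with equality if $w=v$. As $(q,t)$ is IC,
\begin{align}\label{eq:chain}
v\cdot q^s(w)-t^s(w)\ \le\ v\dn\cdot q(w\dn)-t(w\dn)\ \le\ v\dn\cdot q(v\dn)-t(v\dn)\ =\ v\cdot q^s(v)-t^s(v).
\end{align}
Thus $(q^s,t^s)$ is IC. It is IR because the third expression is nonnegative.\hfill$\blacksquare$

\medskip
\noindent{\sc Proof of Theorem~\ref{th:main}:}
Part (i) is Lemma~\ref{le:sort}.

Let $(q,t)$ be any IC and IR mechanism in $\MH$. By Lemma~\ref{le:shuffle}, its shuffle is IC and IR and satisfies (\ref{eq:feas}) on $\CI$. So the shuffle, restricted to $\CI$, is an IC and IR mechanism in $\MI$. When $(q,t)$ is symmetric, it agrees with its shuffle on $\SI$. This proves (ii).

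For (iii), the sets $\sigma\SI$, $\sigma\in\Sigma$, partition $\SH$, and types with ties form a null set. Hence, whether or not $(q,t)$ is symmetric,
\begin{align}\label{eq:rev}
\Rev(q,t;\fH)=\sum_{\sigma\in\Sigma}\int_{\SI}t(\sigma v)\fH(\sigma v)\,dv=\int_{\SI}\hat t(v)\fI(v)\,dv=\Rev(\hat q,\hat t;\fI).
\end{align}
If $(q,t)$ is symmetric, then $\hat t=t$ on $\SI$ and (\ref{eq:rev}) is (b). Applying (b) to the extension in (i) gives (a). Every revenue attainable in $\MI$ is attainable in $\MH$ by (a), and the converse holds by (\ref{eq:rev}).\hfill$\blacksquare$

\subsection{Proofs of Section~\ref{se:apps}}

\noindent{\sc Proof of Corollary~\ref{co:rank}:}
(a) Let $(q,t)$ be symmetric. If it is IC on $\SH$, then it is IC on $\SI$, and (\ref{eq:swap}) holds with $q$ in place of $\hat q$ at every strict type. So it is rank preserving. Conversely, suppose that it is rank preserving and IC on $\SI$. Then its restriction to $\SI$ satisfies the inequalities in (\ref{eq:feas}), and by symmetry $(q,t)$ is given on $\SH$ by sorting the report and applying this restriction. For strict $v$ and $w$, the derivation of (\ref{eq:chain}) involves only the types $v\dn,w\dn\in\SI$. So $(q,t)$ is IC on $\SH$.

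(b) By Lemma~\ref{le:shuffle}, the shuffle is IC, IR, symmetric, and rank preserving. It is its own shuffle, so by (\ref{eq:rev}) it earns the same revenue as the original mechanism.\hfill$\blacksquare$

\medskip
\noindent{\sc Proof of Corollary~\ref{co:atoms}:}
For an IC and IR mechanism with heterogeneous objects, exchangeability of $V$ and invariance of $\hat t$ give $\mathbb E[t(V)]=\mathbb E[\hat t(V)]=\mathbb E[\hat t(V\dn)]$. For one with identical objects, $\mathbb E[t(V\dn)]=\mathbb E[t^s(V)]$. By Lemmas~\ref{le:shuffle} and~\ref{le:sort}, the last term in each case is the revenue of an IC and IR mechanism in the other model.\hfill$\blacksquare$

\begin{thebibliography}{}

\bibitem[Basford and Condorelli(2026)]{BC26}
Basford, J. and D. Condorelli (2026): ``The Optimality of the Straight-Jacket Auction,'' arXiv:2612.34781.

\bibitem[Bikhchandani and Mishra(2024)]{BM24}
Bikhchandani, S. and D. Mishra (2024): ``Rank-preserving Multidimensional Mechanisms: An Equivalence between Identical-object and Heterogeneous-object Models,'' {\em Journal of Economic Theory}, article 105923; arXiv:2209.10137.

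\bibitem[Chen(2026)]{Ch26}
Chen, X. (2026): ``Optimally Selling Heterogeneous Objects by Quantity,'' arXiv:2610.36244.

\bibitem[Daskalakis and Weinberg(2012)]{DW12}
Daskalakis, C. and S. M. Weinberg (2012): ``Symmetries and Optimal Multi-dimensional Mechanism Design,'' {\em Proceedings of the 13th ACM Conference on Electronic Commerce}; full version, ``On Optimal Multi-Dimensional Mechanism Design,'' arXiv:1112.4006.

\bibitem[Hart and Nisan(2026)]{HN26}
Hart, S. and N. Nisan (2026): ``Existence of Optimal Mechanisms for Selling Multiple Goods: An Elementary Proof,'' arXiv:2601.01607.

\bibitem[Hitt and Chen(2005)]{HC05}
Hitt, L. M. and P. Chen (2005): ``Bundling with Customer Self-Selection: A Simple Approach to Bundling Low-Marginal-Cost Goods,'' {\em Management Science}, 51, 1481--1493.

\bibitem[Maskin and Riley(1984)]{MR84}
Maskin, E. and J. Riley (1984): ``Optimal Auctions with Risk Averse Buyers,'' {\em Econometrica}, 52, 1473--1518.

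\bibitem[Pavlov(2011)]{Pa11}
Pavlov, G. (2011): ``Optimal Mechanism for Selling Two Goods,'' {\em The B.E. Journal of Theoretical Economics}, 11(1).

\end{thebibliography}

\end{document}
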